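# Globally optimal compound multiple decision functions for strong control of the false discovery rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of maximizing the expected number of true discoveries, among all compound multiple decision functions (MDFs) that strongly control the false discovery rate (FDR), is studied for $M$ independent tests. The tests fall into finitely many clusters with different power characteristics, and the alternatives may involve unknown parameters. Wherever the power–FDR curve of the simple oracle has a strictly supporting tangent, the optimum, which is of order $M$, is determined with an error tending to zero. The cost of strong control, relative to Bayesian control with known parameters, converges to an explicit constant. A necessary and sufficient condition is given for the existence of a single MDF that controls the FDR for every $M$ and every configuration, and that is uniformly most powerful up to $o(1)$ discoveries. Such an MDF exists for exchangeable tests with monotone likelihood ratio. It also exists for heterogeneous simple hypotheses with a common unknown proportion of alternatives. It does not exist when the proportions vary freely between clusters, and in that case the exact local minimax loss is found and attained.

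*AMS subject classifications.* Primary 62J15; secondary 62C25, 62F05.

*Key words and phrases.* Compound decision, deficiency, false discovery rate, Lagrangian optimization, missed discovery rate, power envelope.

## 1. Introduction and motivation

For a single pair of hypotheses, the Neyman–Pearson lemma identifies the best test of a given size. Under a monotone likelihood ratio (MLR), the same test is best against every alternative [8]. For many pairs of hypotheses, the usual counterpart of the size constraint is strong control of the FDR [1]. The corresponding optimality theory is much less complete.

Peña, Habiger and Wu [10] showed how differences in the powers of the individual tests can be exploited. They optimized over simple MDFs, in which each decision uses only its own data, and built compound MDFs from the solution. They left open whether an optimal FDR-controlling MDF exists among *all* compound MDFs, and suggested that a prior on the configuration might lead to an answer. They also identified a second obstacle: replacing the unknown parameters of an oracle rule by estimates generally destroys its error control.

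The available results are of two kinds. For finite $M$, Rosset, Heller, Painsky and Aharoni [12] express the exchangeable problem with strong control as an infinite linear program, which they solve for up to three hypotheses. Dubey and Huo [4] give a scalable algorithm for the family-wise error version. Heller and Rosset [6] find the optimal rule when the FDR is only required to hold on average under a known prior. These solutions involve numerically determined multipliers and depend on the alternative for which they are designed.

For large $M$, optimality has been studied to first order, that is, up to $o(M)$ discoveries. Genovese and Wasserman [5] posed the problem. Sun and Cai [3, 14] solved it for the marginal FDR, and Roquain and van de Wiel [11] treated weighted $p$-value procedures. The closest work to ours is that of Nie and Wu [9], who determine the first-order optimum over all compound rules in the two-group model. It is attained by a simple oracle at some levels, and by randomizing between two simple oracles at the others.

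A first-order theory cannot single out a best procedure, since rules that differ by an unbounded number of discoveries look alike at that scale. The goal of this paper is to solve the problem up to $o(1)$ discoveries, under exact strong control, in the regime where no randomization between oracles is called for. We obtain three results.

1. The power envelope over all strongly controlling compound MDFs is found up to $o(1)$, in closed form.
2. Estimation of the parameters from the same data is shown to be compatible with exact FDR control and with optimality at this precision.
3. The existence of a uniformly optimal MDF is decided by an explicit criterion. When the criterion fails, the unavoidable loss is computed exactly.

The paper is organized as follows. Section 2 describes the setting, and Section 3 the simple oracle. Section 4 gives the power envelope. Section 5 treats uniformly optimal MDFs and a Gaussian example. Section 6 discusses restrictions and connections, and Section 7 concludes. All proofs are collected in the Appendix.

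## 2. Mathematical setting

Let $\mathcal M=\{1,\dots,M\}$ be partitioned into clusters $\mathcal M_1,\dots,\mathcal M_K$ with $|\mathcal M_k|=w_kM$. The $w_k$ are fixed positive rationals, and $M$ runs through the integers for which the cluster sizes are integers. Write $k(m)$ for the cluster containing $m$.

The real statistics $X_1,\dots,X_M$ are independent. For $m\in\mathcal M_k$, the density of $X_m$ is $f_{k0}$ if $\theta_m=0$ and $f_{k1}(\cdot\,;\xi)$ if $\theta_m=1$. The unknown parameter $\xi$ lies in a compact subset $\Xi$ of a Euclidean space. It is absent when the alternatives are simple. This is a version of the clustered MLR setting of [10, Section 5.2].

An MDF is any measurable $\delta(X,U)\in\{0,1\}^M$, where $U$ is an independent randomizer. Put $R=\sum_m\delta_m$ and $V=\sum_m(1-\theta_m)\delta_m$, with the convention $0/0=0$. Fix $q\in(0,1)$. Let $\mathcal D_q$ be the class of MDFs that *strongly* control the FDR:
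$$
\mathrm{FDR}(\delta;\theta,\xi)=E_{\theta,\xi}(V/R)\le q
\qquad\text{for all }\theta\in\{0,1\}^M,\ \xi\in\Xi .
$$
No symmetry or monotonicity is imposed.

Power is assessed by averaging over independent $\theta_m\sim\mathrm{Ber}(\pi_{k(m)})$. Let $\varphi=(\pi,\xi)\in\mathcal P=[0,1]^K\times\Xi\subset\mathbb R^d$, and put
$$
\mathrm{ETP}(\delta;\varphi)=E_\varphi(R-V),\qquad \mathrm{FDR}(\delta;\varphi)=E_\varphi(V/R).
$$
Maximizing the expected number of true positives (ETP) is the same as minimizing the averaged missed discovery rate of [10]. Define the envelopes
$$
\Pi_M(\varphi)=\sup_{\delta\in\mathcal D_q}\mathrm{ETP}(\delta;\varphi),\qquad
\Pi_M^\circ(\varphi)=\sup_{\delta:\ \mathrm{FDR}(\delta;\varphi)\le q}\mathrm{ETP}(\delta;\varphi).
$$
In both suprema the MDF may be tailored to $\varphi$. The second is the optimum studied in [6].

The mixture density and the local false discovery rate in cluster $k$ are
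$$
f_k=(1-\pi_k)f_{k0}+\pi_kf_{k1},\qquad \ell_k=(1-\pi_k)f_{k0}/f_k .
$$
Let $s_k=\nabla_\varphi\log f_k$ and $I=\sum_kw_k\int s_ks_k^tf_k$. Two conditions are in force throughout.

**Condition (S).** The densities are positive and infinitely differentiable in $(x,\xi)$, for $\xi$ in a neighborhood of $\Xi$. Moreover $\partial_x\log(f_{k1}/f_{k0})>0$. For each $\xi$-derivative of $\log f_{k1}$ of positive order, the supremum of its absolute value over $\Xi$ has moments of all orders under $f_{k0}$ and under $f_{k1}(\cdot\,;\xi')$, bounded uniformly in $\xi'\in\Xi$.

**Condition (ID).** At each interior point $\varphi$ of $\mathcal P$, the matrix $I$ is nonsingular, and no other point of $\mathcal P$ gives the same densities $(f_1,\dots,f_K)$.

Condition (S) permits differentiation under the integrals below at interior points of $\mathcal P$.

## 3. Revisiting the simple oracle

For a vector of cutoffs $\tau\in\mathbb R^K$, let
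$$
r(\tau,\varphi)=\sum_kw_k\int_{\tau_k}^\infty f_k,\qquad
G(\tau,\varphi)=\sum_kw_k\int_{\tau_k}^\infty(\ell_k-q)f_k .
$$
The simple MDF $\delta_m=\mathbf 1\{X_m\ge\tau_{k(m)}\}$ has $E_\varphi R=Mr(\tau,\varphi)$ and $E_\varphi(V-qR)=MG(\tau,\varphi)$. The oracle of [3, 14] uses cutoffs $\tau^*$ such that, for some $t\in(0,1)$,
$$
\ell_k(\tau_k^*)=t\quad(k=1,\dots,K),\qquad G(\tau^*,\varphi)=0. \tag{3.1}
$$
Necessarily $t>q$. Write $r=r(\tau^*,\varphi)$ and $\ell_k'=\partial_x\ell_k(\tau^*_k)<0$, and set
$$
g_k=\frac{w_kf_k(\tau_k^*)}{|\ell_k'|},\quad g=\sum_kg_k,\quad
a=\frac{1-q}{t-q},\quad \kappa=\frac{1-t}{r},\quad \lambda=(a-1)r .
$$
Thus $g$ is the density of the pooled local false discovery rates at $t$.

Among simple MDFs that reject an expected fraction $\rho$ of the hypotheses, the smallest value of $E_\varphi V/M$ is
$$
v(\rho)=\sup_{y\in[0,1]}\Big\{y\rho-\sum_kw_k\int(y-\ell_k)_+f_k\Big\}.
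$$
It satisfies $v(r)=qr$, $v'(r)=t$ and $v''(r)=1/g$. Consider the Lagrangian
$$
J(\rho)=\rho-v(\rho)-\lambda\{v(\rho)/\rho-q\},\qquad J(0)=\lambda q .
$$
Direct differentiation gives $J(r)=(1-q)r$, $J'(r)=0$ and
$$
H:=-J''(r)=a/g-2\kappa .
$$

**Definition 3.1.** An interior point $\varphi$ of $\mathcal P$ is *regular* if (3.1) has a solution, $r$ is the unique maximizer of $J$ on $[0,1]$, and $H>0$.

To interpret this, plot the ETP of the simple oracle against its level. Regularity says that the tangent at $q$ lies strictly above the rest of the curve and above the origin, and that the second derivative at $q$ is negative. If the curve crosses its tangent, then randomizing between two oracles gains a number of discoveries of order $M$ [9].

**Proposition 3.1.** *The regular points form an open set, on which $t$ and $\tau^*$ are smooth. For each compact set of regular points there are $c,\rho_0>0$ such that*
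$$
\rho_0+\lambda q\le J(r)-c,\qquad J(\rho)\le J(r)-c(\rho-r)^2\quad(\rho_0\le\rho\le1). \tag{3.2}
$$
*If every likelihood ratio has range $(0,\infty)$, then every interior $\varphi$ is regular for a nonempty open set of levels $q$.*

## 4. Optimal *strong* FDR control

### 4.1. The constants

Fix a regular $\varphi$. Let $\mathbb L$ be the Hilbert space of $K$-tuples $h=(h_k)$ with $h_k\in L^2(f_k)$ and $\int h_kf_k=0$. Its inner product is $\langle h,h'\rangle=\sum_kw_k\int h_kh_k'f_k$. A tuple that is not centered is identified with its centered version. Put
$$
\mathbb Gh=M^{-1/2}\sum_mh_{k(m)}(X_m),\qquad\text{so that}\qquad E_\varphi(\mathbb Gh\,\mathbb Gh')=\langle h,h'\rangle .
$$
The $d$ components of the score $s$ belong to $\mathbb L$. So do $u$ and $e$, defined by centering
$$
u_k(x)=\mathbf 1\{x\ge\tau_k^*\},\qquad e_k(x)=\mathbf 1\{x\ge\tau_k^*\}\,\frac{\ell_k(x)-q}{t-q}.
$$
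The sensitivity of the oracle to $\varphi$ is described by the vectors
$$
D_k=\ell_k'\,\nabla_\varphi\tau_k^*=\nabla_\varphi t-(\nabla_\varphi\ell_k)(\tau_k^*),\qquad
N=\sum_kg_kD_k,\qquad \bar D=N/g . \tag{4.1}
$$
Finally, let
$$
h^\circ=\frac\kappa H(e+u),\qquad \omega=N-\langle h^\circ,s\rangle,\qquad h^*=h^\circ+\omega^tI^{-1}s,
$$
$$
C^\circ=\kappa\langle e,u\rangle+\frac H2\|h^\circ\|^2 .
$$

### 4.2. The power envelope

**Theorem 4.1 (Envelope).** *At every regular $\varphi$, as $M\to\infty$,*
$$
\Pi_M^\circ(\varphi)=M(1-q)r+C^\circ+o(1),
$$
$$
\Pi_M(\varphi)=M(1-q)r+C^\circ-\frac H2\,\omega^tI^{-1}\omega+o(1).
$$
*The second expansion is uniform on compact sets of regular points.*

The term $M(1-q)r$ is the ETP of the simple oracle, which need not belong to $\mathcal D_q$. The constant $C^\circ$ is the effect of allowing compound rules under the single Bayesian constraint. The last term is the entire cost of replacing that constraint by one for each of the $2^M$ configurations and each $\xi$.

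The function $h^*$ has a simple meaning. Under the Bayesian constraint, the best MDF adds about $\sqrt M\,\mathbb Gh^\circ$ rejections to those of the simple oracle. Strong control forces the adjustment $\sqrt M\,\mathbb Gh$ to track changes in $\varphi$, which amounts to the linear constraint $\langle h,s\rangle=N$. The function $h^*$ is the projection of $h^\circ$ onto this constraint.

## 5. Existence of a uniformly optimal MDF

### 5.1. Exact regret

We now ask for one MDF that performs well throughout a family of values of $\varphi$. Let $\mathcal S$ be an affine subspace of $\mathbb R^d$, for instance all of $\mathbb R^d$, or the subspace $\pi_1=\dots=\pi_K$. It specifies only where power is sought. FDR control is still required for all $\theta$ and $\xi$.

Let the columns of $L$ be a basis of the direction space of $\mathcal S$. Put $\Omega=L(L^tIL)^{-1}L^t$, with $\Omega=0$ when $\mathcal S$ is a point, and define
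$$
\Delta_{\mathcal S}(\varphi)=\frac a2\sum_kg_k\,(D_k-\bar D)^t\,\Omega\,(D_k-\bar D).
$$

**Theorem 5.1 (Exact regret).**

(i) *There are MDFs $\delta_M^*$, belonging to $\mathcal D_q$ for every $M$, such that*
$$
\Pi_M(\varphi)-\mathrm{ETP}(\delta_M^*;\varphi)\longrightarrow\Delta_{\mathcal S}(\varphi)
$$
*uniformly on compact sets of regular points of $\mathcal S$.*

(ii) *For any MDFs $\delta_M\in\mathcal D_q$, any regular $\varphi_0\in\mathcal S$, and any neighborhood $\mathcal U$ of $\varphi_0$ in $\mathcal S\cap\mathcal P$,*
$$
\liminf_{M\to\infty}\ \sup_{\varphi\in\mathcal U}\{\Pi_M(\varphi)-\mathrm{ETP}(\delta_M;\varphi)\}\ge\Delta_{\mathcal S}(\varphi_0).
$$

Call a sequence in $\mathcal D_q$ *uniformly optimal on $\mathcal S$* if its shortfall $\Pi_M-\mathrm{ETP}$ tends to zero uniformly on compact sets of regular points of $\mathcal S$. The shortfall is a number of discoveries and is not divided by $M$.

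**Corollary 5.1 (Existence).** *A uniformly optimal sequence on $\mathcal S$ exists if and only if, at every regular point of $\mathcal S$, the vector $L^t(\nabla_\varphi\ell_k)(\tau_k^*)$ is the same for all $k$. In particular:*

(a) *It exists if $K=1$, with both $\pi$ and $\xi$ unknown.*

(b) *It exists for any $K$ if the alternatives are simple and $\mathcal S=\{\pi_1=\dots=\pi_K\}$.*

(c) *If $K\ge2$ and $\mathcal S=\mathbb R^d$, then $\Delta_{\mathcal S}>0$ at every regular point, so uniform optimality fails near each such point.*

Part (a) is a multiple testing analogue of the Karlin–Rubin theorem. Part (b) shows that differences in power do not by themselves prevent uniform optimality. The obstruction in (c) is uncertainty about how hypotheses from different clusters should be ranked.

### 5.2. Plug-in cutoffs and exact control

The MDFs in Theorem 5.1(i) use cutoffs that are smooth functions of finitely many sample means. A deficit of $\eta/M$ in the FDR costs about $\lambda\eta$ discoveries. The FDR of such rules must therefore be known up to $o(1/M)$.

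Let $Y_k:\mathbb R\to\mathbb R^p$ be smooth with compact support, and put
$$
\bar Y=M^{-1}\sum_mY_{k(m)}(X_m),\qquad \mu(\varphi)=E_\varphi\bar Y.
$$
For smooth, compactly supported maps $\Psi,\Psi_1:\mathbb R^p\to\mathbb R^K$, consider
$$
\delta_m=\mathbf 1\{X_m\ge\Psi_k(\bar Y)+M^{-1}\Psi_{1k}(\bar Y)\},\qquad m\in\mathcal M_k. \tag{5.1}
$$
For a configuration $\theta$, let $\pi(\theta)$ be its vector of within-cluster proportions of alternatives.

**Proposition 5.1.** *Let $\mathcal N$ be a compact set of interior points of $\mathcal P$ on which $G(\Psi(\mu(\varphi)),\varphi)=0$. There is a continuous function $\beta$ on $\mathcal N$, not depending on $\Psi_1$, such that the MDF (5.1) satisfies*
$$
\mathrm{FDR}(\delta;\theta,\xi)=q+\frac1M\Big\{\beta(\varphi)+\frac{\nabla_\tau G(\tau,\varphi)^t\,\Psi_1(\mu(\varphi))}{r(\tau,\varphi)}\Big\}+o\Big(\frac1M\Big). \tag{5.2}
$$
*Here $\varphi=(\pi(\theta),\xi)$ and $\tau=\Psi(\mu(\varphi))$, and the expansion is uniform over all $(\theta,\xi)$ with $\varphi\in\mathcal N$. The same expansion, with a different $\beta$, holds for $\mathrm{FDR}(\delta;\varphi)$.*

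The optimal MDF has three ingredients. The map $\Psi$ reproduces the adjustment $h^*$ and estimates the ranking of the clusters efficiently. The correction $\Psi_1$ makes the braces in (5.2) slightly negative. Finally, no hypothesis is rejected when $\bar Y$ is far from the region where (5.2) applies. No data splitting is used.

### 5.3. Gaussian example

Let $X_m\sim N(\theta_m\gamma_k,1)$ for $m\in\mathcal M_k$. The effect sizes are either known and positive, or unknown in a compact interval of $(0,\infty)$. Conditions (S) and (ID) hold, and the likelihood ratios have range $(0,\infty)$. Here
$$
g_k=\frac{w_kf_k(\tau_k^*)}{\gamma_k\,t(1-t)} .
$$

With $K=1$, a single strongly controlling MDF comes within $o(1)$ discoveries of the envelope at every regular pair $(\pi,\gamma)$.

With known effect sizes and unrestricted $\pi_1,\dots,\pi_K$, the information matrix is diagonal, with entries $w_k\operatorname{Var}_{f_k}(\ell_k)/\{\pi_k(1-\pi_k)\}^2$. At $\tau_k^*$ we have $\partial\ell_k/\partial\pi_k=-t(1-t)/\{\pi_k(1-\pi_k)\}$. The unavoidable loss is therefore
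$$
\Delta_{\mathcal S}=\frac{(1-q)\,t^2(1-t)^2}{2(t-q)}\sum_{k=1}^K\frac{g_k(1-g_k/g)}{w_k\operatorname{Var}_{f_k}(\ell_k)} .
$$

## 6. Restrictions and connections

**Restrictions.** The question in [10] is answered here only within the model of Section 2, and only at regular points. That model assumes independence of the alternatives as well as the nulls, which is more than [10] requires. FDR control is guaranteed only for alternatives in the parametric family. Sparse limits, the randomization regime of [9], and family-wise error control are not covered.

The FDR guarantee holds for every $M$, but the optimality is asymptotic. We give no numerical bound on the $M$ from which the construction takes over from the Benjamini–Hochberg procedure. The MDFs $\delta_M^*$ establish what is attainable and are not offered as finished practical procedures.

**Connections.** Pointwise maximization of a Lagrangian goes back to Spjøtvoll [13] in multiple testing, and is the basis of [6, 12]. Our multiplier is attached to a prior displaced from $\varphi$ by a vector of order $1/M$. This single constraint turns out to capture the effect of all the constraints in $\mathcal D_q$, up to $o(1)$. Its role is like that of local unbiasedness in the Cramér–Rao inequality.

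Comparing procedures through a bounded additive difference follows the notion of deficiency of Hodges and Lehmann [7]. The correction $\Psi_1/M$ is in the spirit of Bartlett's adjustment [2]. The lower bound in Theorem 5.1 reduces testing to estimation and then applies the Hájek–Le Cam theorem [15].

## 7. Summary and concluding remarks

At regular points, the largest ETP compatible with strong FDR control has been determined up to a vanishing error, over all compound MDFs. One MDF attains it throughout a family of parameters exactly when, to first order, the ranking of hypotheses at the rejection boundary does not vary in that family. Otherwise a bounded and explicitly known number of discoveries must be given up. In both cases the parameters can be estimated from the data being tested without losing exact control.

It would be of interest to obtain comparable results for a growing number of clusters, for nonparametric alternatives, and for dependent statistics.

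## Appendix: Proofs

Throughout, $\varepsilon=1/100$. The constants $c,C$ do not depend on $M$, and are uniform over the compact parameter set under consideration. An event is *overwhelming* if its complement has probability $O(M^{-A})$ for every $A$, with the same uniformity.

### A. Proof of Proposition 3.1

At a solution of (3.1),
$$
\partial_{\tau_k}G=-(t-q)w_kf_k(\tau^*_k)=(t-q)g_k\ell_k'. \tag{A.1}
$$
Solve $\ell_k(\tau_k)=t$ for $\tau_k$. The derivative of $G$ with respect to $t$ is then $(t-q)g>0$, so the implicit function theorem gives smooth local solutions $t(\varphi)$ and $\tau^*(\varphi)$.

We have $J(\rho)\le\rho+\lambda q$ for all $\rho$, and $\lambda q<J(r)$ at a regular point. Choose $\rho_0$ with $\rho_0+\lambda q<J(r)$. On $[\rho_0,1]$ the function $J$ is jointly continuous in $(\rho,\varphi)$, and near $\rho=r$ it is jointly smooth. A unique nondegenerate maximum therefore persists under small changes of $\varphi$, with a locally uniform quadratic bound. This proves openness, and (3.2) follows by compactness.

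For the last claim, let $\bar q=\sum_kw_k(1-\pi_k)$. As a common threshold $y$ for the $\ell_k$ runs through $(0,1)$, the rejected fraction $\rho$ runs through $(0,1)$. The level $x=v(\rho)/\rho$ increases from $0$ to $\bar q$ with positive derivative.

Put $\sigma(x)=\rho-v(\rho)$. Then $\sigma$ extends continuously to $[0,\bar q]$, with $\sigma(0)=0$ and $\sigma(\bar q)=1-\bar q$. Also $\sigma'(x)=\rho(1-y)/(y-x)\to0$ as $x\to\bar q$. Hence, for $0<\lambda<(1-\bar q)/\bar q$, all maximizers of $\sigma(x)-\lambda x$ are interior.

The maximum is a convex function of $\lambda$, and the maximizer is unique wherever this function is differentiable. By Sard's theorem, almost every $\lambda$ is also a regular value of $\sigma'$. Take such a $\lambda$ and let $q$ be the maximizer. Then $\sigma'(q)=\lambda$, $\sigma''(q)<0$ and $J(\rho)=\sigma(x)-\lambda(x-q)$, so $\varphi$ is regular at level $q$. The openness argument above applies to $q$ as well. ∎

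### B. Expansion of the Lagrangian

Let $\varphi$ range over a compact set of regular points, and let $b=b(\varphi)\in\mathbb R^d$ be bounded. Put $\tilde\varphi=\varphi+b/M$, and let $\Lambda$ be the likelihood ratio of $X$ under $\tilde\varphi$ relative to $\varphi$. Write $l_m$ and $\tilde l_m$ for $\ell_{k(m)}(X_m)$ computed at $\varphi$ and at $\tilde\varphi$.

For $\delta\in\{0,1\}^M$, define
$$
\hat V=\sum_m\delta_ml_m,\qquad \tilde V=\sum_m\delta_m\tilde l_m,\qquad
\mathcal L(\delta)=R-\hat V-\lambda M\Lambda\,(\tilde V/R-q).
$$
Since $l_m=P_\varphi(\theta_m=0\mid X,U)$, and similarly for $\tilde l_m$, every MDF satisfies
$$
E_\varphi\mathcal L(\delta)=\mathrm{ETP}(\delta;\varphi)-\lambda M\{\mathrm{FDR}(\delta;\tilde\varphi)-q\}. \tag{B.1}
$$

Let $\delta^o_m=\mathbf 1\{l_m\le t\}$ be the simple oracle. Let $R^o$ be its number of rejections, and let $R_k$ and $R_k^o$ be the numbers of rejections of $\delta$ and $\delta^o$ in cluster $k$. Set
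$$
y_k=\frac{R_k-R_k^o}{g_k\sqrt M},\qquad n=\sum_kg_ky_k,\qquad
S(y)=\sum_kg_k\Big(y_k-g^{-1}\sum_jg_jy_j\Big)^2 .
$$
Let $Z=\min\{aS(y)/2,\ M^{1/50}\}$ if $\max_k|y_k|\le M^{1/3}$, and let $Z=M^{1/50}$ otherwise.

Put $\Gamma=\sum_kw_k\int_{\tau_k^*}^\infty(\nabla_\varphi\ell_k)f_k$. Differentiating $G(\tau^*(\varphi),\varphi)=0$ and using (A.1) gives
$$
\Gamma=-(t-q)\,(N+\langle e,s\rangle). \tag{B.2}
$$
With $z=b^t\mathbb Gs$ and $h_b=h^\circ-(1-t)b^ts/H$, define
$$
T=(1-q)(R^o-\sqrt M\,\mathbb Ge)-(a-1)b^t\Gamma+\kappa\,\mathbb Ge\,\mathbb Gu-(1-t)z\,\mathbb Ge+\frac H2(\mathbb Gh_b)^2 .
$$
This variable does not depend on $\delta$. By (B.2) and the identity $(a-1)(t-q)=1-t$,
$$
E_\varphi T=M(1-q)r+C^\circ+(1-t)\,b^t\omega+\frac{(1-t)^2}{2H}\,b^tIb . \tag{B.3}
$$

**Lemma B.1.** *There is an event, overwhelming under both $\varphi$ and $\tilde\varphi$, on which the following hold for large $M$.*

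(i) *For all $\delta\in\{0,1\}^M$, $\ \mathcal L(\delta)\le T-Z+CM^{-1/7}$.*

(ii) *Suppose that $\delta$ uses in cluster $k$ the cutoff $\tau_k^*+x_k/(\ell_k'\sqrt M)+O(M^{-1+2\varepsilon})$, where $x=O(M^\varepsilon)$. Then*
$$
\mathcal L(\delta)=T-\frac H2\Big(\sum_kg_kx_k-\mathbb Gh_b\Big)^2-\frac a2S(x)+O(M^{-1/7}).
$$

*Proof.* We work on the event where the following three statements hold.

- (a) $|\mathbb Gu|$, $|\mathbb Ge|$ and $|\mathbb Gs|$ are at most $M^\varepsilon$, and $\Lambda=1+z/\sqrt M+O(M^{-1+2\varepsilon})$.
- (b) $\max_m|\tilde l_m-l_m|\le M^{-1+\varepsilon}$, and $\sum_m\delta_m^o(\tilde l_m-l_m)=b^t\Gamma+O(M^{-1/4})$.
- (c) For each cluster and each interval of probability $p$, the number of observations in the interval differs from its mean by at most $M^\varepsilon(1+\sqrt{Mp})$.

Statements (a) and (b) follow from second-order Taylor expansions in $\varphi$, Condition (S), and moment inequalities for independent sums. Statement (c) follows from Bernstein's inequality, by a union bound over intervals whose endpoints are quantiles of order $j/M$, and monotonicity. Thus the event is overwhelming under $\varphi$.

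The same Taylor expansion about $\tilde\varphi$ shows that $\{\Lambda\le2\}$ is overwhelming under $\tilde\varphi$. For any event $A$ we have $P_{\tilde\varphi}(A)\le2P_\varphi(A)+P_{\tilde\varphi}(\Lambda>2)$. Hence our event is overwhelming under $\tilde\varphi$ too.

*Step 1: actions with $|R-Mr|>M^{4/5}$.* For each $y\in[0,1]$ we have $\hat V\ge yR-\sum_m(y-l_m)_+$. Integrating (c) gives
$$
\hat V\ge Mv(R/M)-CM^{1/2+\varepsilon}.
$$
If $R\ge\rho_0M$, then (a) and (b) yield $\mathcal L\le MJ(R/M)+CM^{1/2+\varepsilon}$. If $R<\rho_0M$, then $\mathcal L\le M(\rho_0+\lambda q)+CM^{1/2+\varepsilon}$.

Also $T=MJ(r)+O(M^{1/2+\varepsilon})$. By (3.2), $\mathcal L\le T-cM^{3/5}$, which proves (i) for these actions. From now on assume $|R-Mr|\le M^{4/5}$, so that $|n|\le2M^{3/10}$.

*Step 2: the cost of departing from the oracle.* Let
$$
W_k=\sum_{m\in\mathcal M_k}(\delta_m-\delta_m^o)(l_m-t),\qquad W=\sum_kW_k .
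$$
Every summand is nonnegative. Define
$$
\nu_k(x)=M^{-1/2}\big(\#\{m\in\mathcal M_k:\ l_m\le t+x/\sqrt M\}-R_k^o\big).
$$
By (c) and smoothness,
$$
\nu_k(x)=g_kx+O\big(M^{-1/6}(1+|x|)\big),\qquad |x|\le M^{1/3}. \tag{B.4}
$$
The sum $\sum_{m\in\mathcal M_k}(\delta_m-\delta_m^o)(l_m-t-x/\sqrt M)$ is minimized by $\delta_m=\mathbf 1\{l_m\le t+x/\sqrt M\}$. Therefore
$$
W_k\ge xg_ky_k-\int_0^x\nu_k, \tag{B.5}
$$
with equality for that choice of $\delta$.

If some $|y_k|$ exceeds $M^{1/3}$, take $x=M^{1/3}\operatorname{sign}(y_k)$ to obtain $W\ge cM^{2/3}$. Otherwise take $x=y_k$. Since $\sum_kg_ky_k^2=n^2/g+S(y)$, this gives
$$
W\ge\frac{n^2}{2g}+\frac{S(y)}2-CM^{-1/6}\{1+n^2+S(y)\}. \tag{B.6}
$$

*Step 3: the expansion.* By (3.1), we have the exact identities
$$
R=Mr+\sqrt M(\mathbb Gu+n),\qquad \hat V-qR=(t-q)\sqrt M(\mathbb Ge+n)+W .
$$
At most $C\sqrt M$ indices have $|l_m-t|\le M^{-1/2}$. Hence $\sum_m|\delta_m-\delta^o_m|\le C\sqrt M(1+W)$, and (b) gives
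$$
\tilde V=\hat V+b^t\Gamma+O\big(M^{-1/4}(1+W)\big).
$$
By (a),
$$
\frac{\lambda M\Lambda}R=(a-1)\Big[1+\frac{z-(\mathbb Gu+n)/r}{\sqrt M}+O\Big(\frac{M^{2\varepsilon}+n^2}M\Big)\Big].
$$
Substitute these expressions into
$$
\mathcal L=(1-q)R-(\hat V-qR)-\frac{\lambda M\Lambda}R(\tilde V-qR).
$$
The terms in $\sqrt M\,n$ cancel, because $a(t-q)=1-q$. Up to an error $O(M^{-1/6}(1+n^2+W))$, what remains is
$$
(1-q)(R^o-\sqrt M\,\mathbb Ge)-(a-1)b^t\Gamma-aW+(1-t)(\mathbb Ge+n)\Big(\frac{\mathbb Gu+n}r-z\Big).
$$
Completing the square in $n$, with $H=a/g-2\kappa$, we obtain
$$
\mathcal L=T-\frac H2(n-\mathbb Gh_b)^2-a\Big(W-\frac{n^2}{2g}\Big)+O\big(M^{-1/6}(1+n^2+W)\big). \tag{B.7}
$$

*Step 4: conclusion.* If some $|y_k|>M^{1/3}$, then $W\ge cM^{2/3}$ while $n^2\le4M^{3/5}$. So (B.7) gives (i).

Otherwise insert (B.6) into (B.7), and use $n^2\le2(n-\mathbb Gh_b)^2+CM^{2\varepsilon}$. For large $M$ this gives
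$$
\mathcal L\le T-(1-CM^{-1/6})\,aS(y)/2+CM^{-1/7},
$$
which implies (i).

In the situation of (ii), Step 1 does not apply, and (B.4) gives $y_k=x_k+O(M^{-1/6+\varepsilon})$. The equality case of (B.5) gives $W=\frac12\sum_kg_kx_k^2+O(M^{-1/6+2\varepsilon})$. Now (ii) follows from (B.7). ∎

The complement of the event contributes negligibly to expectations, since $|\mathcal L|\le M+\lambda M\Lambda$ and $E_\varphi T^2=O(M^2)$.

Write
$$
\Pi_M^*(\varphi)=M(1-q)r+C^\circ-\frac H2\,\omega^tI^{-1}\omega .
$$
The expression (B.3) is minimized by
$$
b^*=-HI^{-1}\omega/(1-t),\qquad\text{for which}\qquad h_{b^*}=h^*,\quad E_\varphi T=\Pi_M^*(\varphi).
$$
Every $\delta\in\mathcal D_q$ has $\mathrm{FDR}(\delta;\tilde\varphi)\le q$. Hence (B.1) and Lemma B.1(i) give
$$
\mathrm{ETP}(\delta;\varphi)\le\Pi_M^*(\varphi)-E_\varphi Z+CM^{-1/7}\qquad(\delta\in\mathcal D_q). \tag{B.8}
$$
Taking $b=0$ instead gives
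$$
\Pi_M^\circ(\varphi)\le M(1-q)r+C^\circ+CM^{-1/7}. \tag{B.9}
$$

### C. Proof of Proposition 5.1

Expectations are taken under $(\theta,\xi)$. Abbreviate $\mu=\mu(\varphi)$ and, in this proof only, $r=r(\tau,\varphi)$. Then $E\bar Y=\mu$ and $\operatorname{Cov}\bar Y=\Sigma(\varphi)/M$, with $\Sigma$ continuous. Write $V-qR=\sum_mc_m\delta_m$, where $c_m=1-\theta_m-q$.

*Step 1: the mean of $V-qR$.* Fix $m\in\mathcal M_k$. Put $\mu_m=EY_k(X_m)$ and
$$
\bar Y^{(m)}=\bar Y-M^{-1}\{Y_k(X_m)-\mu_m\}.
$$
This vector is independent of $X_m$ and has mean $\mu$. Its covariance is $\Sigma/M+O(M^{-2})$, and its third absolute central moment is $O(M^{-3/2})$.

For large $M$, the function
$$
x\longmapsto x-(\Psi_k+M^{-1}\Psi_{1k})\big(\bar Y^{(m)}+M^{-1}\{Y_k(x)-\mu_m\}\big)
$$
has derivative at least $1/2$. Let $x_m$ be its unique zero. Then $x_m$ is bounded and independent of $X_m$, and $\delta_m=\mathbf 1\{X_m\ge x_m\}$.

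Since $x_m-\tau_k=O(|\bar Y^{(m)}-\mu|+M^{-1})$, Taylor's formula gives
$$
x_m=\Psi_k(\bar Y^{(m)})+\frac{\Psi_{1k}(\mu)+d_m}{M}+O\Big(\frac{|\bar Y^{(m)}-\mu|}M+\frac1{M^2}\Big),
$$
where $d_m=\nabla\Psi_k(\mu)^t\{Y_k(\tau_k)-\mu_m\}$. Let $\bar F_m$ be the survival function of $X_m$. Then
$$
E\delta_m=\bar F_m(\tau_k)+\frac{\operatorname{tr}\{\Sigma\,\nabla^2(\bar F_m\circ\Psi_k)(\mu)\}}{2M}
+\frac{\bar F_m'(\tau_k)\{\Psi_{1k}(\mu)+d_m\}}M+O(M^{-3/2}).
$$
The displayed coefficients depend on $m$ only through $(k(m),\theta_m)$. The relative frequencies of these pairs are $w_k(1-\pi_k)$ and $w_k\pi_k$. Also $\sum_mc_m\bar F_m(\tau_{k(m)})=MG(\tau,\varphi)=0$. Summation therefore gives
$$
E(V-qR)=\beta_1(\varphi)+\nabla_\tau G^t\,\Psi_1(\mu)+O(M^{-1/2}), \tag{C.1}
$$
with $\beta_1$ continuous and free of $\Psi_1$.

*Step 2: the ratio.* With overwhelming probability, $|\bar Y-\mu|\le M^{-1/2+\varepsilon}$ and statement (c) of Appendix B holds within each of the $2K$ groups defined by $(k(m),\theta_m)$. The cutoffs are then within $CM^{-1/2+\varepsilon}$ of $\tau$. Consequently
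$$
V-qR=A_1+O(M^{1/4+2\varepsilon}),\qquad R-Mr=A_2+O(M^{1/4+2\varepsilon}),
$$
where, with $\Psi'$ denoting the Jacobian matrix,
$$
A_1=\sum_mc_m\mathbf 1\{X_m\ge\tau_{k(m)}\}+M\,\nabla_\tau G^t\,\Psi'(\mu)(\bar Y-\mu),
$$
$$
A_2=\sum_m\mathbf 1\{X_m\ge\tau_{k(m)}\}-Mr+M\,\nabla_\tau r^t\,\Psi'(\mu)(\bar Y-\mu).
$$
Both are sums of independent, bounded, centered variables. Hence they are $O(M^{1/2+\varepsilon})$ with overwhelming probability, and $E(A_1A_2)=M\beta_2(\varphi)$ with $\beta_2$ continuous. On these events $R>0$ and
$$
\frac VR-q=\frac{V-qR}{Mr}-\frac{A_1A_2}{(Mr)^2}+O(M^{-5/4+3\varepsilon}).
$$
Taking expectations and using (C.1) proves (5.2), with $\beta=\beta_1/r-\beta_2/r^2$.

Under the prior $\varphi$, the pairs $(\theta_m,X_m)$ are independent. The same proof applies, with $\mu_m$ and $\Sigma$ computed under $f_k$, and with $c_m\bar F_m(x)$ replaced by $\int_x^\infty(\ell_k-q)f_k$. ∎

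The error terms in this proof depend on $\Psi$ and $\Psi_1$ only through bounds on these maps and their first three derivatives.

### D. Proofs of Theorem 4.1 and Theorem 5.1(i)

Fix a compact set $\mathcal B$ of regular points of $\mathcal S$, and fix $\eta\in(0,1)$. We construct MDFs that belong to $\mathcal D_q$ for all large $M$ and satisfy
$$
\limsup_{M\to\infty}\ \sup_{\varphi\in\mathcal B}\big|\Pi_M^*(\varphi)-\Delta_{\mathcal S}(\varphi)-\mathrm{ETP}(\delta;\varphi)\big|\le C\eta, \tag{D.1}
$$
where $C$ does not depend on $\eta$.

*Step 1: target cutoffs.* For $\varphi$ near $\mathcal B$, let $\bar\varphi$ be its nearest point in $\mathcal S$ for the inner product $I(\varphi)$. The map $\varphi\mapsto\bar\varphi$ is smooth, and its Jacobian at points of $\mathcal S$ is $\Omega I$. Define
$$
\tau_k^\circ(\varphi)=\tau_k^*(\bar\varphi)+\alpha(\varphi)/\ell_k'(\bar\varphi),
$$
where the scalar $\alpha(\varphi)$ is the small solution of $G(\tau^\circ(\varphi),\varphi)=0$. By (A.1), $\alpha$ exists and is smooth near $\mathcal B$, and it vanishes on $\mathcal S$.

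On $\mathcal B$ we have $\ell_k'\nabla\tau_k^\circ=I\Omega D_k+\nabla\alpha$. Both $\tau^\circ$ and $\tau^*$ solve $G=0$, so differentiation gives $\sum_kg_k\ell_k'\nabla\tau_k^\circ=N$ there. It follows that, on $\mathcal B$,
$$
\ell_k'\nabla\tau_k^\circ=D_k^\circ:=\bar D+I\Omega(D_k-\bar D).
$$

Now set
$$
\chi_k=h^*/g+(D_k-\bar D)^t\Omega\,s\ \in\mathbb L .
$$
Since $\langle h^*,s\rangle=N$ and $\Omega I\Omega=\Omega$,
$$
\langle\chi_k,s\rangle=D_k^\circ,\qquad \sum_kg_k\chi_k=h^*,\qquad \frac a2\,E_\varphi S(\mathbb G\chi)=\Delta_{\mathcal S}(\varphi). \tag{D.2}
$$

*Step 2: choice of statistics.* Take smooth, compactly supported functions $\psi_1,\psi_2,\dots$ whose span is dense in $C_0(\mathbb R)$. The span is then dense in every $L^2(f_k)$. Let $Y_k(x)\in\mathbb R^{Kj}$ have $(\psi_1(x),\dots,\psi_j(x))$ in its $k$th block and zeros elsewhere. The Jacobian of $\mu$ is $\mu'=\langle Y,s^t\rangle$.

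Let $\mathcal N_0$ be a compact neighborhood of $\mathcal B$ consisting of regular points. We claim that, for large $j$:

1. $\mu'$ has full column rank on $\mathcal N_0$.
2. $\mu(\varphi)\ne\mu(\varphi')$ whenever $\varphi\in\mathcal N_0$, $\varphi'\in\mathcal P$ and $\varphi'\neq\varphi$.
3. There are smooth vectors $p_k(\varphi)$, defined near $\mathcal B$, with $p_k^t\mu'=(D_k^\circ)^t$ and $\|p_k^tY-\chi_k\|<\eta$.

At a fixed $\varphi$, let $s^{(j)}$ and $\chi_k^{(j)}$ be the projections of $s$ and $\chi_k$ on the span of the components of $Y$ in $\mathbb L$. Then $I_j=\langle s^{(j)},s^t\rangle\to I$, so $\mu'$ eventually has full rank at $\varphi$. This property is open in $\varphi$ and persists as $j$ grows. Compactness gives claim 1.

Claim 1 gives claim 2 for all pairs closer than some fixed distance. The remaining pairs form a compact set. By Condition (ID), each such pair is separated by some $\psi_i$. Enlarging $j$ gives claim 2.

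For claim 3, the function
$$
\chi_k^{(j)}+\big(D_k^\circ-\langle\chi_k^{(j)},s\rangle\big)^tI_j^{-1}s^{(j)}
$$
satisfies the linear constraint and converges to $\chi_k$. This gives a suitable coefficient vector at any given point of $\mathcal B$. At nearby points, project that vector onto the affine constraint, which depends smoothly on $\varphi$. The strict inequality persists by continuity. Both requirements are convex in $p_k$, so a finite cover of $\mathcal B$, padding with zeros, and a partition of unity prove claim 3.

*Step 3: the MDF.* By claims 1 and 2, $\mu$ embeds the interior of $\mathcal N_0$. A tubular neighborhood of the image therefore carries a smooth map $\hat\varphi$ with $\hat\varphi(\mu(\varphi))=\varphi$. For $y$ near $\mu(\mathcal B)$, put
$$
\Psi_k(y)=\tau_k^\circ(\hat\varphi)+\frac{p_k(\hat\varphi)^t\{y-\mu(\hat\varphi)\}}{\ell_k'(\hat\varphi)},\qquad \hat\varphi=\hat\varphi(y).
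$$
Extend $\Psi$ using a smooth cutoff function equal to one near $\mu(\mathcal B)$. By claim 3 and Step 1, the terms involving the derivative of $\hat\varphi$ cancel at $\mu(\varphi)$ for $\varphi\in\mathcal B$. Thus
$$
\Psi(\mu(\varphi))=\tau^*(\varphi),\qquad \nabla\Psi_k(\mu(\varphi))=p_k(\varphi)/\ell_k'\qquad(\varphi\in\mathcal B). \tag{D.3}
$$

Choose a compact neighborhood $\mathcal N\subset\mathcal N_0$ of $\mathcal B$ on which $\Psi\circ\mu=\tau^\circ$ and $\sum_k\partial_{\tau_k}G(\tau^\circ,\varphi)<0$. Proposition 5.1 applies on $\mathcal N$.

Since $\mu$ is injective on $\mathcal N$, every continuous function on $\mathcal N$ can be uniformly approximated by smooth functions of $\mu$. We may therefore choose $\Psi_1$, with equal components, so that the braces in (5.2) lie in $[-3\eta,-\eta]$ throughout $\mathcal N$.

Let $2\varrho$ be the distance between $\mu(\mathcal B)$ and $\mu(\mathcal P\setminus\operatorname{int}\mathcal N)$. It is positive by claim 2. Our MDF uses (5.1) if $\operatorname{dist}(\bar Y,\mu(\mathcal B))\le\varrho$, and rejects nothing otherwise.

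*Step 4: strong control.* Let $(\theta,\xi)$ be arbitrary, and put $\varphi=(\pi(\theta),\xi)$.

If $\varphi\in\mathcal N$, then (5.1) has FDR at most $q-\eta/(2M)$ for large $M$. Rejecting nothing on part of the sample space can only lower this value.

If $\varphi\notin\mathcal N$, a rejection requires $|\bar Y-E\bar Y|\ge\varrho$. By Hoeffding's inequality this has probability at most $Ce^{-cM}$, which is eventually below $q$.

Both bounds are uniform in $(\theta,\xi)$. Hence the MDF belongs to $\mathcal D_q$ for all large $M$.

*Step 5: power.* Let $\varphi\in\mathcal B$, and apply Appendix B with $b=b^*$. Under both $\varphi$ and $\tilde\varphi$, it is overwhelming that rule (5.1) is used and that the realized proportions, together with the value of $\xi$, lie in $\mathcal N$. Therefore, for large $M$,
$$
-4\eta\le M\{\mathrm{FDR}(\delta;\tilde\varphi)-q\}\le0 .
$$
By (D.3), Lemma B.1(ii) applies with overwhelming probability, with $x_k=\mathbb G(p_k^tY)$. Hence
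$$
E_\varphi\mathcal L=\Pi_M^*(\varphi)-\frac H2\Big\|\sum_kg_k\,p_k^tY-h^*\Big\|^2-\frac a2E_\varphi S(x)+o(1).
$$
By claim 3 and (D.2), the right side equals $\Pi_M^*-\Delta_{\mathcal S}+O(\eta)+o(1)$. Now (B.1) proves (D.1).

*Step 6: proof of Theorem 4.1.* Apply (D.1) with $\mathcal S=\mathcal B=\{\varphi_0\}$, so that $\Delta_{\mathcal S}=0$. Together with (B.8), this gives $\Pi_M(\varphi_0)=\Pi_M^*(\varphi_0)+o(1)$.

To see uniformity, let $\varphi_0$ range over a compact set of regular points. Since $\Omega=0$, the functions $\chi_k=h^*/g$ do not involve $\varphi_0$. Thus $Y$, $p_k$ and $\hat\varphi$ can be chosen once for the whole set. The map $\tau^\circ$ is jointly smooth in $(\varphi,\varphi_0)$, and $\mathcal N$ can be taken to be a ball of fixed radius about $\varphi_0$. Then $\beta$ is jointly continuous, $\Psi$ and $\Psi_1$ can be taken jointly smooth in $(y,\varphi_0)$, and $\varrho$ is bounded below. All estimates above are therefore uniform in $\varphi_0$.

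For $\Pi_M^\circ(\varphi)$, choose $Y$ and a constant vector $p$ with $\|p^tY-h^\circ/g\|<\eta$. Near $\mu(\varphi)$, put
$$
\Psi_k(y)=\tau_k^*+p^t\{y-\mu(\varphi)\}/\ell_k' .
$$
Apply the last assertion of Proposition 5.1 with $\mathcal N=\{\varphi\}$. It allows us to choose $\Psi_1$ so that $\mathrm{FDR}(\delta;\varphi)=q-\eta/M+o(1/M)$. Lemma B.1(ii) with $b=0$, together with (B.1), gives
$$
\mathrm{ETP}(\delta;\varphi)\ge M(1-q)r+C^\circ-C\eta-o(1).
$$
In view of (B.9), Theorem 4.1 follows. ∎

*Step 7: proof of Theorem 5.1(i).* The regular points of $\mathcal S$ form a relatively open set. Exhaust it by increasing compact sets $\mathcal B_i$, so that every compact subset lies in some $\mathcal B_i$.

For each $i$, carry out the construction with $\eta$ so small that the right side of (D.1) is less than $1/i$. Choose increasing integers $M_i$ such that, for $M\ge M_i$, this MDF belongs to $\mathcal D_q$ and the supremum in (D.1) is at most $2/i$.

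Let $\delta_M^*$ be the $i$th MDF for $M_i\le M<M_{i+1}$. For $M<M_1$, let it be the Benjamini–Hochberg procedure, which belongs to $\mathcal D_q$ because the $p$-values are independent and uniform under their nulls [1]. Theorem 4.1 now gives the assertion. ∎

### E. Proofs of Theorem 5.1(ii) and Corollary 5.1

We use the local asymptotic minimax theorem [15, Theorem 8.11], in the following form. Suppose that a model for $n$ i.i.d. observations is differentiable in quadratic mean at $\vartheta$, with nonsingular information $I_\vartheta$. Let $A$ be a matrix, and let $\mathsf w\ge0$ have convex, symmetric sublevel sets. Then any estimators $T_n$ satisfy
$$
\sup_F\ \liminf_{n\to\infty}\ \max_{\zeta\in F}\
E_{\vartheta+\zeta/\sqrt n}\,\mathsf w\big(\sqrt n\{T_n-A(\vartheta+\zeta/\sqrt n)\}\big)
\ \ge\ \int\mathsf w\,dN(0,AI_\vartheta^{-1}A^t),
$$
where $F$ ranges over finite sets.

There is nothing to prove if $\mathcal S$ is a point. Otherwise, group the data into i.i.d. blocks with cluster proportions $w_k$, and append an independent randomizer to each block. Condition (S) gives differentiability in quadratic mean [15, Lemma 7.6].

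Let $D$ be the matrix with rows $D_k^t$. Compute $D$, $a$, $S$ and the vector $y$ of Appendix B at $\varphi_0$, using the given MDF $\delta_M$. Then $y$ is a statistic.

Fix $\zeta$ and put $\varphi_M=\varphi_0+L\zeta/\sqrt M$. Let $y^{(M)}$ and $Z^{(M)}$ be the quantities of Appendix B computed at $\varphi_M$. Counting the observations between the two oracle cutoffs gives, under $\varphi_M$,
$$
\frac{R_k^o(\varphi_M)-R_k^o(\varphi_0)}{\sqrt M}=g_kD_k^tL\zeta+o_P(1).
$$
Also $g_k(\varphi_M)=g_k+O(M^{-1/2})$. On the event $\max_k|y_k^{(M)}|\le M^{1/3}$, it follows that
$$
y^{(M)}=y-DL\zeta+o_P(1).
$$
Off this event, $Z^{(M)}=M^{1/50}$.

Fix $K_0>0$ and put $\mathsf w(x)=\min\{aS(x)/2,\ K_0\}$. This loss is bounded and uniformly continuous, and its sublevel sets are convex and symmetric. By (B.8) and the uniformity in Theorem 4.1,
$$
\Pi_M(\varphi_M)-\mathrm{ETP}(\delta_M;\varphi_M)\ \ge\ E_{\varphi_M}Z^{(M)}-o(1)\ \ge\ E_{\varphi_M}\mathsf w(y-DL\zeta)-o(1).
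$$

Regard $y/\sqrt M$ as an estimator of $D(\varphi-\varphi_0)$ in the submodel $\mathcal S$. For any finite set of values of $\zeta$, the points $\varphi_M$ eventually lie in $\mathcal U$. The minimax theorem therefore bounds the left side of Theorem 5.1(ii) from below by $\int\mathsf w\,dN(0,D\Omega D^t)$. As $K_0\to\infty$, this integral increases to $\Delta_{\mathcal S}(\varphi_0)$. ∎

By Theorem 5.1, a uniformly optimal sequence exists exactly when $\Delta_{\mathcal S}$ vanishes at all regular points of $\mathcal S$. This means that $L^tD_k$ does not depend on $k$. By (4.1), that is the condition in Corollary 5.1.

The condition is empty when $K=1$, which proves (a). In case (b), the derivative of $\ell_k$ with respect to the common proportion $\pi$ equals $-t(1-t)/\{\pi(1-\pi)\}$ at $\tau_k^*$, for every $k$. In case (c), $\partial\ell_1/\partial\pi_1\ne0$ whereas $\partial\ell_2/\partial\pi_1=0$. ∎
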